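\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathptmx,braket,tikz}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ot}{\otimes}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A Hadamard Inequality Separating Fermions from Qubits]{A Hadamard Inequality\\ Separating Fermions from Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
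In a network whose wiring is unknown to its nodes, one round of fermionic communication can produce correlations that one round of qubit communication cannot. It was conjectured that the number of qubit rounds required grows with the size of the network. We prove this conjecture, with the optimal linear growth. In one fermionic round, $n$ nodes can output signs whose product is the sign of the permutation that wires them. With $T$ rounds of qubits, the best bias for this task is $\exp(-\Theta(\frac nT\log\frac nT))$. For one round we obtain a Bell inequality: the qubit value is at most Hadamard's determinant bound $n^{n/2}$, while the fermionic value is $n!$. We also show that qubits need a shared entangled state of $\Theta(n\log n)$ qubits to close the gap in one round. The proof rests on an estimate that resembles the positivity argument that removes charged operators from the tail algebra in graded de Finetti theorems.
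\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Bell's theorem~\cite{Bell} distinguishes quantum from classical systems by using only locality and observed correlations. Distributed computing measures the size of such a distinction by counting rounds of communication between neighbors~\cite{Linial,GKM}. Le Gall, Nishimura, and Rosmanis~\cite{LNR} found a task on $n$ nodes that takes a constant number of rounds with qubits and $\Omega(n)$ rounds with classical bits.

One can compare fermions with qubits in the same way. The Jordan--Wigner transformation~\cite{JW} encodes fermions in qubits, but it is not local. Bravyi and Kitaev~\cite{BK} gave a local encoding, which uses a known graph and a globally entangled state. Guaita~\cite{Guaita} showed that local encodings need long-range entanglement when the graph has overlapping cycles. This does not constrain a general qubit protocol, which has to reproduce the outputs but need not encode the fermions.

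Moradi Kalarde, Boreiri, Xu, Tendick, Beigi, Perinotti, Guaita, and Renou~\cite{MK} obtained a separation from the outputs alone. Each of three parties sends one system to a relay, and the relay forwards these systems according to a hidden permutation. They proved that a fermionic experiment of this kind cannot be reproduced exactly with fewer than two rounds of qubits or bosons. Moradi Kalarde, Mu\~necas Tom\'as, and Renou~\cite{MMR} later showed that a three-party experiment of this kind self-tests its fermionic realization. As far as we know, two rounds has remained the best lower bound.

We address two problems left open in~\cite{MK}. Its authors conjectured that the number of bosonic rounds needed to reproduce one fermionic round grows with the size of the network. They also pointed out that their proof does not tolerate noise, and gives no Bell inequality that qubits satisfy and fermions violate.

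Our method resembles a step in the de Finetti theorem for parafermions of Bu, Jaffe, Liu, and Wu~\cite{BJLW}. They average an operator of charge $k$ over many sites. The twisted commutation relations show that the limit $x$ satisfies $xx^*=q^{k^2}x^*x$, and positivity forces $x=0$ unless $q^{k^2}=1$. For $q=-1$ this is the older argument that translation-invariant fermionic states are even, see~\cite{BR}. We apply a similar, finite estimate to the sum over all possible neighbors of one node.

\subsection{New Results}
Consider nodes $1,\dots,n$. A \emph{wiring} is a permutation $\pi\in S_n$; it links each node $u$ to the node $\pi(u)$. The cycles of $\pi$ are the \emph{loops} of the network. The nodes know $n$ and their own names, and they may share classical randomness. They do not know $\pi$, and they share no entanglement unless we say so. Messages and local operations are unrestricted. A protocol is \emph{one-way} if messages only travel from $u$ to $\pi(u)$. We give the full definition in \S\ref{sec:model}.

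In the \emph{sign problem}, each node $u$ outputs $s_u\in\{\pm1\}$, and the nodes succeed if
\[
s_1s_2\cdots s_n=\sgn(\pi)\;.
\]
Let $E_\pi$ denote the expectation of $s_1\cdots s_n$ on the wiring $\pi$. We call $\sgn(\pi)E_\pi$ the \emph{bias}, so the probability of success is $(1+\text{bias})/2$. Define
\begin{equation}\label{eq:h}
h(m)=\frac{m^{m/2}}{m!}<\Big(\frac{e}{\sqrt m}\Big)^{m}\;.
\end{equation}
Since $h(m+1)/h(m)<\sqrt{e/(m+1)}$, one has $h(m)\leq h(3)=\sqrt3/2$ for $m\geq3$. In \S\ref{sec:model}--\S\ref{sec:many} we prove:

\begin{thm}[\textbf{Linear separation}]\label{thm:main1}
Let $T\geq1$, $n\geq 2T$, and $m=\lfloor n/(2T)\rfloor$.
\begin{enumerate}
\item A one-way fermionic protocol solves the sign problem with certainty in one round, sending one mode along each link.
\item Every qubit protocol with $T$ rounds has bias at most $h(m)$ on some wiring.
\end{enumerate}
In particular, qubits need more than $n/6$ rounds to succeed with probability $0.94$ on every wiring. They need $\Omega(n)$ rounds for any fixed positive bias.
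\end{thm}

This proves the conjecture of~\cite{MK}, even for simulations that are allowed any fixed error less than $1/2$ in total variation. The linear order is optimal, since in $O(n)$ classical rounds one node of each loop can learn the loop, sample its outputs, and distribute them. The order of the exponent in \eqref{eq:h} is optimal as well, see Proposition~\ref{prop:classical}.

For a single one-way round, which is the setting of~\cite{MK}, we can be more precise.

\begin{thm}[\textbf{A Bell inequality for qubits}]\label{thm:main2}
Every one-way qubit protocol with one round satisfies
\begin{equation}\label{eq:bell}
\Big\lvert\sum_{\pi\in S_n}\sgn(\pi)\,E_\pi\Big\rvert\leq n^{n/2}\;.
\end{equation}
If a Hadamard matrix of order $n$ exists, then a classical protocol attains equality. The fermionic protocol gives the value $n!$.
\end{thm}

For four parties, bits and qubits both reach $16$, while fermions reach $24$. For large $n$ the violation survives any fixed rate of independent output errors below $1/2$, see Corollary~\ref{cor:noise}.

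It was shown in~\cite{MK} that qubits can reproduce the experiment of that paper if they share a suitable global state in advance. For the sign problem we determine how large such a state must be.

\begin{thm}[\textbf{The cost in shared entanglement}]\label{thm:main3}
Let $K(n)$ be the least total number of qubits in a shared state, independent of $\pi$, with which a one-way, one-round qubit protocol solves the sign problem with certainty. Then
\[
\tfrac12 n\log_2 n-n\log_2e\ \leq\ K(n)\ \leq\ n\lceil\log_2n\rceil+n\;.
\]
\end{thm}

Finally we treat networks that consist of one loop. Theorem~\ref{thm:single} gives a Bell inequality on the five wirings used in~\cite{MK}. It also gives a linear lower bound when the loop is promised to contain $n$ or $n-1$ nodes.

\subsection{Organization}
In \S\ref{sec:model} we define qubit protocols and give the fermionic protocol. In \S\ref{sec:blocks} we cut a qubit protocol into blocks, and express its correlations as traces of transfer matrices. In \S\ref{sec:hadamard} we bound sums of charged operators, and derive a Hadamard inequality for these traces. In \S\ref{sec:many} we prove Theorems~\ref{thm:main1}--\ref{thm:main3}, and discuss random wirings and noise. In \S\ref{sec:single} we treat a single loop.

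\section{Rewiring networks and the fermionic protocol}\label{sec:model}

\subsection{Qubit protocols}
Each node has a left port and a right port. The wiring $\pi$ joins the right port of $u$ to the left port of $\pi(u)$. In a protocol with $T$ rounds, each node applies a quantum channel at each time $\tau=0,1,\dots,T$. This channel acts on the memory of the node and, if $\tau\geq1$, on the messages sent to the node at time $\tau-1$. It produces a new memory and, if $\tau<T$, one message for each port. In a one-way protocol it produces a message only for the right port. At the end each node measures its memory.

Memories and messages are arbitrary separable Hilbert spaces, composed by the ordinary tensor product. Thus our qubit protocols include bosonic modes and classical data. The operations of $u$ may depend on $u$, $n$, $\tau$, and a shared random variable that is independent of $\pi$.

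Our inequalities are linear in the output probabilities, so in proving them we may fix the shared random variable. We dilate each channel to an isometry, keeping the environment in the memory, and call this isometry a \emph{gate}. The expectation of $s_u$ is then given by a self-adjoint contraction $A_u$ on the final memory of $u$. Different loops are independent, so
\begin{equation}\label{eq:loops}
E_\pi=\prod_{C\text{ a loop of }\pi}E(C)\;,
\end{equation}
where $E(C)$ is the expectation of $\prod_{u\in C}s_u$. It depends only on the cyclic sequence $C$.

\subsection{One round of fermions}
Node $u$ has two fermionic modes, with annihilation operators $a_u$ and $b_u$. The $2n$ modes satisfy the canonical anticommutation relations. A node may prepare states of definite parity and measure even observables on the modes that it holds.

We use the source of~\cite{MK}: each node places one fermion in an equal superposition of its two modes. The joint state is
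\[
\Omega=\prod_{u=1}^n\frac{a_u^*+b_u^*}{\sqrt2}\,\ket{\mathrm{vac}}\;.
\]
Node $u$ keeps $a_u$ and sends $b_u$ to $\pi(u)$. The Majorana operators
\[
\gamma_u=a_u+a_u^*\;,\qquad \gamma_u'=i(b_u^*-b_u)
\]
are $2n$ anticommuting self-adjoint unitaries. Node $\pi(u)$ measures the even observable $i\gamma_{\pi(u)}\gamma'_u$ and outputs the result. It does not need to know the name of the sender to do so.

The next computation is the familiar one for the parity of a ring of paired Majorana operators~\cite{Kitaev}.

\begin{prop}\label{prop:fermion}
On every loop $C$, the product of the outputs is $(-1)^{|C|-1}$ with certainty. Hence $s_1\cdots s_n=\sgn(\pi)$.
\end{prop}

\begin{proof}
One has
\[
i\gamma_u\gamma_u'=a_u^*b_u+b_u^*a_u+a_ub_u+b_u^*a_u^*\;.
\]
This operator commutes with the creation operators of the other nodes, and it fixes $(a_u^*+b_u^*)\ket{\mathrm{vac}}$. So $i\gamma_u\gamma'_u\Omega=\Omega$. Permuting distinct Majorana operators within a product multiplies it by the sign of the permutation. Therefore
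\[
\prod_{u\in C}\big(i\gamma_{\pi(u)}\gamma_u'\big)\,\Omega
=(-1)^{|C|-1}\prod_{u\in C}\big(i\gamma_u\gamma'_u\big)\,\Omega
=(-1)^{|C|-1}\,\Omega\;.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:number}
The measurements in~\cite{MK} conserve particle number. To obtain a protocol of that type, let $\pi(u)$ measure $a_{\pi(u)}^*b_u+b_u^*a_{\pi(u)}$, and replace the result $0$ by a fair coin. Expand the state of a loop $C$ into its $2^{|C|}$ terms. The product of the observables annihilates all terms but two, in which all fermions are kept or all are sent. It exchanges these two terms, with the sign $(-1)^{|C|-1}$. So $E(C)=(-1)^{|C|-1}2^{1-|C|}$, and the bias is at least $2^{-n}$ on every wiring.
\end{remark}

\section{Blocks and transfer matrices}\label{sec:blocks}
Fix a qubit protocol with $T\geq1$ rounds, and a value of its shared random variable. Throughout the paper we put
\[
\ell=2T\ \text{ in general},\qquad \ell=T\ \text{ for one-way protocols}.
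\]
A \emph{block} is a sequence of at least $\ell$ distinct nodes, each linked to the next.

\subsection{Cutting a protocol into blocks}
A light-cone argument reduces $T$ rounds on nodes to one round on blocks. In the following picture time runs upward.
\[
\begin{tikzpicture}[scale=.9]
\fill[gray!20] (2,1.8)--(4,0)--(6,1.8)--cycle;
\fill[gray!20] (0,0)--(2,1.8)--(0,1.8)--cycle;
\fill[gray!20] (8,0)--(6,1.8)--(8,1.8)--cycle;
\draw (0,0)--(2,1.8)--(4,0)--(6,1.8)--(8,0)--cycle;
\draw (0,1.8)--(8,1.8);
\node at (2,.6) {$\psi_P$};
\node at (6,.6) {$\psi_Q$};
\node at (4,1.2) {$X_{PQ}$};
\node at (2,-.35) {\small block $P$};
\node at (6,-.35) {\small block $Q$};
\node at (-.7,0) {\small $\tau=0$};
\node at (-.7,1.8) {\small $\tau=T$};
\end{tikzpicture}
\]

\begin{prop}\label{prop:cut}
Each block $P$ determines a unit vector $\psi_P$ in a tensor product $\cL_P\ot\cR_P$. Each pair of equal or disjoint blocks $P,Q$ determines a contraction $X_{PQ}$ on $\cR_P\ot\cL_Q$. If a loop $C$ consists of the blocks $P_1,\dots,P_k$ in cyclic order, then
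\begin{equation}\label{eq:cut}
E(C)=\big\langle\Psi,\,X_{P_1P_2}X_{P_2P_3}\cdots X_{P_kP_1}\Psi\big\rangle\;,
\qquad \Psi=\psi_{P_1}\ot\cdots\ot\psi_{P_k}\;.
\end{equation}
If an extra node $x$ is inserted between consecutive blocks $P$ and $Q$, then \eqref{eq:cut} holds with $X_{PQ}$ replaced by a contraction that depends only on $P$, $x$, and $Q$.
\end{prop}

\begin{proof}
Number the nodes of a block by $j=1,\dots,p$, and write $(j,\tau)$ for the gate of node $j$ at time $\tau$. First consider a general protocol. Call this gate \emph{left} if $j\leq\tau$, \emph{right} if $j>p-\tau$, and \emph{inner} otherwise. Since $p\geq2T$, no gate is both left and right. When $Q$ follows $P$, their \emph{junction} consists of the right gates of $P$ and the left gates of $Q$.

A wire of the circuit advances by one step in time and at most one step in position. Hence all inputs of an inner gate come from inner gates of the same block. For the same reason, every wire from a gate of a junction to another gate stays in that junction.

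The inner gates of $P$ therefore prepare a unit vector $\psi_P$ that depends only on $P$. Let $\cR_P$ be the tensor product of their outputs that enter the junction at the right end of $P$. Let $\cL_P$ be the tensor product of their remaining outputs. These are the wires that enter the junction at the left end, and the final memories produced by inner gates.

The junction of $P$ and $Q$ defines an isometry $V$ on $\cR_P\ot\cL_Q$, acting as the identity on the final memories already contained in $\cL_Q$. Put $X_{PQ}=V^*(\bigotimes A_u)V$, where $u$ ranges over the nodes whose final memories are outputs of $V$. Each node of $C$ occurs in exactly one such product, which proves \eqref{eq:cut}.

For a one-way protocol, call $(j,\tau)$ left if $j\leq\tau$, and inner otherwise. No wire moves to the left, so the inputs of inner gates again come from inner gates of the same block. Since $p\geq T$, every message that leaves the block comes from an inner gate. These messages form $\cR_P$, and the argument is unchanged.

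If $x$ is inserted, add all its gates to the junction. Its messages go to gates of that junction. So the inner gates, the spaces $\cR_P$ and $\cL_Q$, and the other junctions stay the same.
\end{proof}

\subsection{Transfer matrices}
We write $\norm{M}_2$ for the Hilbert--Schmidt norm. The following estimate is of the same kind as the quantum Finner inequality of~\cite{Finner}. We allow different vectors on the two sides, for use in \S\ref{sec:shared}.

\begin{prop}\label{prop:transfer}
For $u,v\in\{1,\dots,m\}$, let $\phi_u,\psi_u\in\cL_u\ot\cR_u$ be unit vectors, and let $X_{uv}$ be a contraction on $\cR_u\ot\cL_v$. There are countable sets $I_u$, and $I_u\times I_v$ matrices $M_{uv}$ for $u\neq v$, such that $\norm{M_{uv}}_2\leq1$ and
\begin{equation}\label{eq:trace}
\Big\langle\bigotimes_{r=1}^k\phi_{u_r},\,X_{u_1u_2}\cdots X_{u_ku_1}\bigotimes_{r=1}^k\psi_{u_r}\Big\rangle
=\Tr\big(M_{u_1u_2}\cdots M_{u_ku_1}\big)
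\end{equation}
for all distinct $u_1,\dots,u_k$ with $k\geq2$. Once the vectors are fixed, $M_{uv}$ depends only on $X_{uv}$.
\end{prop}

\begin{proof}
Fix Schmidt decompositions
\[
\phi_u=\sum_a\sqrt{\lambda^u_a}\;e^u_a\ot f^u_a\;,\qquad
\psi_u=\sum_b\sqrt{\mu^u_b}\;\tilde e^u_b\ot\tilde f^u_b\;.
\]
Let $I_u$ be the set of pairs $(a,b)$. For $u\neq v$, define
\begin{align*}
x_{aa',bb'}&=\big\langle f^u_a\ot e^v_{a'},\,X_{uv}\,(\tilde f^u_b\ot\tilde e^v_{b'})\big\rangle\;,\\
M_{uv}[(a,b),(a',b')]&=\big(\lambda^u_a\mu^u_b\lambda^v_{a'}\mu^v_{b'}\big)^{1/4}\,x_{aa',bb'}\;.
\end{align*}
By Bessel's inequality, each row and each column of $x$ has norm at most $1$. The inequality of arithmetic and geometric means gives
\[
\norm{M_{uv}}_2^2\leq\frac12\sum_{a,a',b,b'}\big(\lambda^u_a\lambda^v_{a'}+\mu^u_b\mu^v_{b'}\big)\abs{x_{aa',bb'}}^2\leq1\;.
\]

If the Schmidt sums are finite, expand the left side of \eqref{eq:trace}. Each $u_r$ contributes a factor $(\lambda_a^{u_r}\mu_b^{u_r})^{1/2}$, which is shared equally between the two adjacent matrices. This gives the trace. In general, truncate the Schmidt sums. The truncated vectors converge in norm, and the corresponding corners of $M_{uv}$ converge in $\norm{\cdot}_2$. The trace of a product of at least two matrices is continuous in that norm, so \eqref{eq:trace} follows.
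\end{proof}

\section{The Hadamard inequality for transfer matrices}\label{sec:hadamard}
Proposition~\ref{prop:transfer} only bounds each term of \eqref{eq:bell} by $1$. To find the cancellation between terms, we represent $\sgn(\pi)$ by charges on an auxiliary graded space.

\subsection{Sums of charged operators}
Let $\cK_1,\dots,\cK_m$ be finite-dimensional $\mathbb{Z}_2$-graded Hilbert spaces. The grading operator $Z_v$ equals $+1$ on neutral vectors and $-1$ on charged vectors. An operator is \emph{charged} if it reverses the grading. For a charged operator $y$ at site $v$, let
\[
\widehat y=Z_1\ot\cdots\ot Z_{v-1}\ot y\ot I\ot\cdots\ot I
\]
be its Jordan--Wigner transform.

\begin{prop}\label{prop:charged}
Let $y_v$ be an operator of rank at most one on $\cK_v$ that sends neutral vectors to charged vectors and annihilates charged vectors. Then $B=\sum_v\widehat y_v$ satisfies
\[
BB^*+B^*B\leq\Big(\sum_v\norm{y_v}^2\Big)I\;.
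\]
\end{prop}

\begin{proof}
For $v\neq w$ the operators $\widehat y_v$ and $\widehat y_w^{\,*}$ anticommute. So the left side is the sum over $v$ of $y_vy_v^*+y_v^*y_v$, acting at site $v$. These two positive operators have orthogonal supports, and each has norm $\norm{y_v}^2$.
\end{proof}

If $\norm{y_v}\leq1$, the average $x=B/m$ satisfies $xx^*+x^*x\leq I/m$. This is the finite form of the relation $xx^*=-x^*x$ for a charged element of the fermionic tail algebra in~\cite{BJLW}. Below we need both positive terms.

\subsection{The inequality}
Let $I_1,\dots,I_m$ be countable sets, and let $t_1,\dots,t_m\in\mathbb{C}$. For $u\neq v$, let $M_{uv}$ be an $I_u\times I_v$ Hilbert--Schmidt matrix. Give a fixed point $u$ of a permutation the weight $t_u$. Give a cycle $(u_1\,\dots\,u_k)$ with $k\geq2$ the weight $\Tr(M_{u_1u_2}\cdots M_{u_ku_1})$. For $\sigma\in S_m$, let $w(\sigma)$ be the product of the weights of its cycles and fixed points.

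\begin{thm}[\textbf{Hadamard inequality}]\label{thm:hadamard}
With this notation,
\begin{equation}\label{eq:hadamard}
\Big\lvert\sum_{\sigma\in S_m}\sgn(\sigma)\,w(\sigma)\Big\rvert
\leq\prod_{u=1}^m\Big(\abs{t_u}^2+\sum_{v\neq u}\norm{M_{uv}}_2^2\Big)^{1/2}\;.
\end{equation}
\end{thm}

When every $I_u$ has one element, this is Hadamard's inequality for determinants~\cite{Hadamard}. The bound does not grow with the size of the sets $I_u$, and this is what allows messages of any size.

\begin{proof}
By continuity we may assume that the sets $I_u$ are finite. We write the sum as a matrix element of a product $Q_m\cdots Q_1$, where $Q_u$ chooses the value $\sigma(u)$. Then we bound each $\norm{Q_u}$.

\medskip\noindent\textbf{The operators.}
Attach two graded spaces to each site $v$, with the following orthonormal bases:
\[
\begin{array}{c|c|c}
&\text{neutral}&\text{charged}\\ \hline
\cK_v^-&\ket{\circ}&\ket{j},\ j\in I_v\\
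\cK_v^+&\ket{j},\ j\in I_v&\ket{\bullet}
\end{array}
\]
The site becomes charged when $v$ is chosen as a value of $\sigma$. It passes from $\cK_v^-$ to $\cK_v^+$ when $\sigma(v)$ is chosen. Between these two events it stores a matrix index. For $j\in I_v$, define
\[
c_{v,j}=\ket{j}\bra{\circ}\ \text{ on }\cK_v^-\;,\qquad
c_{v,j}=\ket{\bullet}\bra{j}\ \text{ on }\cK_v^+\;.
\]
For $i\in I_v$, define maps from $\cK_v^-$ to $\cK_v^+$ by
\[
d_v=\ket{\bullet}\bra{\circ}\;,\qquad
g_{v,i}=\ket{i}\bra{\circ}+\ket{\bullet}\bra{i}\;.
\]
The maps $c_{v,j}$ and $d_v$ send neutral vectors to charged vectors and annihilate charged vectors. The map $g_{v,i}$ preserves the charge. Put
\[
\cF_u=\cK_1^+\ot\cdots\ot\cK_u^+\ot\cK_{u+1}^-\ot\cdots\ot\cK_m^-\;,
\]
and define $Q_u:\cF_{u-1}\to\cF_u$ by
\begin{equation}\label{eq:Q}
Q_u=t_u\,\widehat d_u+\sum_{v\neq u}\ \sum_{i\in I_u,\,j\in I_v}M_{uv}[i,j]\;g_{u,i}\,\widehat c_{v,j}\;.
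\end{equation}

\medskip\noindent\textbf{The matrix element.}
We claim that
\begin{equation}\label{eq:element}
\bra{\bullet\cdots\bullet}Q_m\cdots Q_1\ket{\circ\cdots\circ}
=(-1)^{m(m-1)/2}\sum_{\sigma\in S_m}\sgn(\sigma)\,w(\sigma)\;.
\end{equation}
Choose one term of each $Q_u$. Set $\sigma(u)=u$ for the first term in \eqref{eq:Q}. Otherwise set $\sigma(u)=v$, and call the indices $i_u$ and $j_u$. The chosen term charges the site $\sigma(u)$, vanishes if that site is already charged, and preserves the charges of all other sites. Hence only permutations $\sigma$ contribute.

At step $u$ the Jordan--Wigner string gives one factor $-1$ for each $u'<u$ with $\sigma(u')<\sigma(u)$. The product of all these signs is $(-1)^{m(m-1)/2}\sgn(\sigma)$.

It remains to multiply the maps at each site. A fixed point $v$ contributes $t_v\bra{\bullet}d_v\ket{\circ}=t_v$. Let $v=\sigma(u)\neq u$. According to whether $u<v$ or $u>v$, the site $v$ contributes
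\[
\bra{\bullet}g_{v,i_v}\,c_{v,j_u}\ket{\circ}
\qquad\text{or}\qquad
\bra{\bullet}c_{v,j_u}\,g_{v,i_v}\ket{\circ}\;.
\]
Both equal $\delta_{j_u,i_v}$. Summing the coefficients $M_{u\sigma(u)}[i_u,j_u]$ under these constraints produces one trace for each cycle of length at least two. This proves \eqref{eq:element}.

\medskip\noindent\textbf{The norm.}
Fix $u$, and put $\rho^2=\sum_{v\neq u}\norm{M_{uv}}_2^2$. Let $\cF'$ be the tensor product of the factors of $\cF_{u-1}$ at the sites $v\neq u$. On $\cF'$, define $Y=Z_1\cdots Z_{u-1}$ and
\[
B_i=\sum_{v\neq u}\sum_{j\in I_v}M_{uv}[i,j]\;\widehat c_{v,j}\;,\qquad i\in I_u\;,
\]
where the strings now omit $Z_u$. The operator $\sum_jM_{uv}[i,j]\,c_{v,j}$ has rank at most one, and its squared norm is $\sum_j\abs{M_{uv}[i,j]}^2$. We apply Proposition~\ref{prop:charged} and sum over $i$, to obtain
\begin{equation}\label{eq:car}
\sum_iB_iB_i^*+\sum_iB_i^*B_i\leq\rho^2I\;.
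\end{equation}

Displaying the factor at site $u$ first, write an arbitrary vector of $\cF_{u-1}$ as
\[
\chi=\ket{\circ}\ot\xi-\sum_i\ket{i}\ot Y\zeta_i\;,
\qquad\text{so that}\quad \norm{\chi}^2=\norm{\xi}^2+\sum_i\norm{\zeta_i}^2\;.
\]
On $\ket{\circ}$ the omitted factor $Z_u$ equals $1$. On $\ket{i}\in\cK_u^-$ it equals $-1$. This changes the sign of the terms with $v>u$, and so turns $B_i$ into $-YB_iY$. Therefore
\begin{equation}\label{eq:Qchi}
Q_u\chi=\sum_i\ket{i}\ot B_i\xi+\ket{\bullet}\ot Y\Big(t_u\xi+\sum_iB_i\zeta_i\Big)\;.
\end{equation}
By \eqref{eq:car} one has $\sum_iB_iB_i^*\leq\rho^2I$, so $\norm{\sum_iB_i\zeta_i}^2\leq\rho^2\sum_i\norm{\zeta_i}^2$. Also
\[
2\,\Big\lvert\Big\langle t_u\xi,\sum_iB_i\zeta_i\Big\rangle\Big\rvert
\leq\sum_i2\abs{t_u}\,\norm{B_i^*\xi}\,\norm{\zeta_i}
\leq\sum_i\norm{B_i^*\xi}^2+\abs{t_u}^2\sum_i\norm{\zeta_i}^2\;.
\]
Inserting these bounds in \eqref{eq:Qchi}, and using \eqref{eq:car} again, we find
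\begin{align*}
\norm{Q_u\chi}^2
&\leq\sum_i\big(\norm{B_i\xi}^2+\norm{B_i^*\xi}^2\big)+\abs{t_u}^2\norm{\xi}^2
+\big(\abs{t_u}^2+\rho^2\big)\sum_i\norm{\zeta_i}^2\\
&\leq\big(\abs{t_u}^2+\rho^2\big)\norm{\chi}^2\;.
\end{align*}
Together with \eqref{eq:element}, this proves \eqref{eq:hadamard}.
\end{proof}

\begin{cor}\label{cor:product}
In the setting of Proposition~\ref{prop:transfer}, let $\Phi=\bigotimes_u\phi_u$ and $\Psi=\bigotimes_u\psi_u$. Then
\[
\Big\lvert\sum_{\sigma\in S_m}\sgn(\sigma)\Big\langle\Phi,\prod_{u=1}^mX_{u\sigma(u)}\Psi\Big\rangle\Big\rvert\leq m^{m/2}\;.
\]
\end{cor}

\begin{proof}
Put $t_u=\langle\phi_u,X_{uu}\psi_u\rangle$, so $\abs{t_u}\leq1$. The inner product factorizes over the cycles of $\sigma$, and by \eqref{eq:trace} it equals $w(\sigma)$. Each factor on the right of \eqref{eq:hadamard} is at most $\sqrt m$.
\end{proof}

\section{The separation theorem: many loops}\label{sec:many}
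Let $P_1,\dots,P_m$ be disjoint blocks. For $\sigma\in S_m$, link the last node of $P_u$ to the first node of $P_{\sigma(u)}$. Let $E^\sigma$ be the expected product of the outputs of all nodes in these blocks. By \eqref{eq:loops}, Proposition~\ref{prop:cut}, and Corollary~\ref{cor:product}, every qubit protocol satisfies
\begin{equation}\label{eq:blocks}
\Big\lvert\frac1{m!}\sum_{\sigma\in S_m}\sgn(\sigma)\,E^\sigma\Big\rvert\leq h(m)\;.
\end{equation}
This bound is preserved when we average over the shared random variable.

\subsection{The number of rounds}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Part (1) is Proposition~\ref{prop:fermion}. For (2), partition the nodes into $m=\lfloor n/(2T)\rfloor$ blocks. The wiring $\pi_\sigma$ determined by $\sigma$ has as many cycles as $\sigma$, so $\sgn(\pi_\sigma)=(-1)^{n-m}\sgn(\sigma)$. By \eqref{eq:blocks}, the average bias on these $m!$ wirings is at most $h(m)$.

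If $T\leq n/6$, then $m\geq3$. On some wiring the probability of success is then at most $(2+\sqrt3)/4<0.94$. Since $h(m)\to0$, a fixed positive bias forces $n/T$ to be bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Here $\ell=1$, so each node is a block, and \eqref{eq:bell} is \eqref{eq:blocks} with $m=n$. Let $H$ be a Hadamard matrix of order $n$; its entries are $\pm1$, and $\abs{\det H}=n^{n/2}$. Let each node send its name, and let $v$ output $H_{uv}$ on receiving the name $u$. Then $\sum_\pi\sgn(\pi)E_\pi=\det H$. For fermions, Proposition~\ref{prop:fermion} gives $E_\pi=\sgn(\pi)$.
\end{proof}

The problem is hard on average too.

\begin{cor}\label{cor:random}
Let $\pi$ be uniform in $S_n$. For $1\leq m\leq n$, the mean bias of a qubit protocol with $T$ rounds is at most $h(m)+2Tm^2/n$ in absolute value. In particular it tends to zero if $T=o(n)$.
\end{cor}

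\begin{proof}
Fix the shared random variable, and remove the links that enter the nodes $1,\dots,m$. This leaves $m$ paths, starting at these nodes, and some intact loops. Given these paths and loops, the permutation $\sigma$ that joins the paths is uniform in $S_m$, and $\sgn(\pi)\sgn(\sigma)$ is constant. The intact loops multiply $E^\sigma$ by a constant of modulus at most $1$. If all paths have at least $2T$ nodes, then \eqref{eq:blocks} bounds the conditional mean bias by $h(m)$.

A given path has exactly $j$ nodes with probability
\[
\frac mn\prod_{r=1}^{j-1}\frac{n-m+1-r}{n-r}\leq\frac mn\;,\qquad 1\leq j\leq n-m+1\;.
\]
So some path is too short with probability at most $2Tm^2/n$. For the last statement, let $n\to\infty$ and then $m\to\infty$.
\end{proof}

Next we show that the bias in Theorem~\ref{thm:main1} decays at the correct rate, up to a constant factor in the exponent.

\begin{prop}\label{prop:classical}
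For $1\leq T\leq n$, there is a classical protocol with $T$ rounds whose bias on every wiring is at least $(4n/T)^{-8n/T}$. Hence, as $n/T\to\infty$, the best worst-case bias is $\exp(-\Theta(\frac nT\log\frac nT))$, both for bits and for qubits.
\end{prop}

\begin{proof}
Put $a=\lceil T/4\rceil$ and $k=\lfloor n/a\rfloor$. With shared randomness, draw $k$ independent uniform nodes, and call them \emph{marked}. Also draw a uniform permutation $\sigma$ of the set of marked nodes, and let $c$ be its number of cycles.

Each node $u$ learns the list $\pi(u),\dots,\pi^T(u)$. A marked node $u$ \emph{accepts} if its list contains a marked node and the first such node is $\sigma(u)$. An unmarked node accepts if its list contains a marked node or the node itself. A node that does not accept outputs a private fair coin. An accepting node outputs $-1$ if it sees that it is the least node of a loop without marks, and $+1$ otherwise. In addition, node $1$ multiplies its output by $(-1)^{n-c}$.

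If some node does not accept, the product of the outputs is a fair coin. If all nodes accept, then exactly $c$ loops contain marks, and every other loop is fully visible to its nodes. The product is then $\sgn(\pi)$. So the bias equals the probability that all nodes accept.

Cut the loops with more than $T$ nodes into intervals with between $a$ and $2a-1$ nodes. There are at most $k$ intervals, so with probability at least $(a/n)^k$ each contains a mark. In that case every node of these loops meets a mark within $4a-3\leq T$ steps. All nodes then accept if $\sigma$ sends each mark to the next mark on its loop. This has conditional probability at least $1/k!\geq(a/n)^k$. As $k\leq n/a\leq4n/T$, the lower bound follows. The matching upper bound is Theorem~\ref{thm:main1}.
\end{proof}

\subsection{Noise}
Let $0<\eta<1$, and flip each output of the fermionic protocol independently with probability $(1-\eta)/2$. The bias becomes $\eta^n$ on every wiring. The number-conserving protocol of Remark~\ref{rem:number} has bias at least $\eta^n$ with $\eta=1/2$. The next statement applies to both.

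\begin{cor}\label{cor:noise}
Fix $0<\eta<1$, and consider correlations with bias at least $\eta^n$ on every wiring.
\begin{enumerate}
\item They violate \eqref{eq:bell} whenever $n\geq e^2/\eta^2$.
\item As $n\to\infty$, a qubit protocol that produces them needs
\[
T\geq(1-o(1))\,\frac{\ln n}{4\ln(1/\eta)}\quad\text{rounds}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
If $\eta\geq e/\sqrt n$, then $\eta^n>h(n)$ by \eqref{eq:h}, which gives (1). For (2) we may assume $T\leq\ln n/\ln(1/\eta)$. Then $m=\lfloor n/(2T)\rfloor$ satisfies $\ln m=(1-o(1))\ln n$. Theorem~\ref{thm:main1} gives $\eta^n\leq(e/\sqrt m)^m$, so
\[
n\ln(1/\eta)\geq m\big(\tfrac12\ln m-1\big)=(1-o(1))\,\frac{n\ln n}{4T}\;.\qedhere
\]
\end{proof}

\subsection{Shared entanglement}\label{sec:shared}
Now suppose that $K$ qubits, in an arbitrary joint state independent of $\pi$, are distributed among the nodes before time $0$. Messages and local memories remain unrestricted.

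\begin{prop}\label{prop:shared}
Suppose that the blocks $P_1,\dots,P_m$ contain all nodes. With $K$ shared qubits, \eqref{eq:blocks} holds with $2^Kh(m)$ in place of $h(m)$.
\end{prop}

\begin{proof}
By convexity we may assume that the shared state is a unit vector $\sum_x\alpha_x\ket{x}$, where $x\in\{0,1\}^K$. All gates at time $0$ are inner. So the inner gates send $\ket{x}$ to a product $\Psi^x=\bigotimes_u\psi^x_{P_u}$ of unit vectors, and the contractions in Proposition~\ref{prop:cut} do not depend on $x$. Thus
\[
E^\sigma=\sum_{x,y}\overline{\alpha_x}\,\alpha_y\Big\langle\Psi^x,\prod_uX_{P_uP_{\sigma(u)}}\Psi^y\Big\rangle\;.
\]
Apply Corollary~\ref{cor:product} to each pair $x,y$, and use $(\sum_x\abs{\alpha_x})^2\leq2^K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Take $m=n$ in Proposition~\ref{prop:shared}. Success with certainty requires $2^Kh(n)\geq1$, and \eqref{eq:h} gives the lower bound.

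For the upper bound, give each node one control qubit and one register $\mathbb{C}^n$. Prepare the controls in the state $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$, and the registers in the totally antisymmetric unit vector of $(\mathbb{C}^n)^{\ot n}$. Each node prepares a message in a fixed state of $\mathbb{C}^n$, the same for all nodes. Controlled on its qubit, it swaps this message with its register, and then it sends the message. It applies the same controlled swap to the message that it receives.

In the branch $\ket{0\cdots0}$ the registers are unchanged. In the branch $\ket{1\cdots1}$ they are permuted by $\pi$, which multiplies their state by $\sgn(\pi)$. In both branches the messages end in their fixed state. So the controls end in the state $(\ket{0\cdots0}+\sgn(\pi)\ket{1\cdots1})/\sqrt2$. Each node measures the Pauli operator $X$ on its control, and the product of the results is $\sgn(\pi)$.
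\end{proof}

\section{The separation theorem: a single loop}\label{sec:single}
The wirings in \S\ref{sec:many} may have many loops. We now run the protocol on one loop $C$, formed from an unknown subset of the $n$ nodes. We say that it \emph{succeeds on $C$} if $\prod_{u\in C}s_u=(-1)^{|C|-1}$, and we put $\beta(C)=(-1)^{|C|-1}E(C)$. The fermionic protocol succeeds on every loop, by Proposition~\ref{prop:fermion}.

\begin{thm}[\textbf{Single loops}]\label{thm:single}
Consider a qubit protocol with $T$ rounds, where $n\geq6T$, or $n\geq3T$ if the protocol is one-way.
\begin{enumerate}
\item Fix three disjoint blocks of $\ell$ nodes each. The five loops formed from two or three of these blocks satisfy
\begin{equation}\label{eq:five}
\sum_C\beta(C)\leq3\sqrt3-1\;.
\end{equation}
On one of them the protocol fails with probability greater than $0.08$.
\item The protocol cannot succeed with certainty on all loops with $n$ or $n-1$ nodes.
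\end{enumerate}
\end{thm}

For one round and three parties $A,B,C$, the inequality \eqref{eq:five} involves exactly the five wirings of~\cite{MK}. It reads
\[
E(ABC)+E(ACB)-E(AB)-E(AC)-E(BC)\leq3\sqrt3-1<4.2\;,
\]
and the fermionic value is $5$.

\begin{proof}
(1): Fix the shared random variable. Propositions~\ref{prop:cut} and~\ref{prop:transfer} give transfer matrices $M_{uv}$ for the three blocks. Apply Theorem~\ref{thm:hadamard} to the matrices $(-1)^{\ell-1}M_{uv}$, with $t_1=t_2=t_3=1$. The identity permutation contributes $1$. Each other permutation has one cycle of length $k\in\{2,3\}$. If $C$ is the corresponding loop, its contribution is
\[
(-1)^{k-1}(-1)^{k(\ell-1)}E(C)=(-1)^{k\ell-1}E(C)=\beta(C)\;.
\]
Hence $1+\sum_C\beta(C)\leq3^{3/2}$. After averaging over the shared variable, some loop has $\beta(C)\leq(3\sqrt3-1)/5$. Its probability of failure is at least $(6-3\sqrt3)/10>0.08$.

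(2): Suppose that the protocol succeeds with certainty on these loops. There are finitely many of them, so the same holds for some fixed value of the shared variable. We show by downward induction on $k$ that $\beta(C)=1$ for every loop with $k$ nodes, where $2\ell\leq k\leq n$. Since $n\geq3\ell$, this contradicts \eqref{eq:five}.

The cases $k=n$ and $k=n-1$ hold by assumption. Let $|C|=k\leq n-2$. Cut $C$ into two blocks $P$ and $Q$, and choose two nodes $x,y$ outside $C$. For $i,j\in\{0,1\}$, form the loop $C_{ij}$ by inserting $x$ after $P$ if $i=1$, and $y$ after $Q$ if $j=1$. By Propositions~\ref{prop:cut} and~\ref{prop:transfer}, there are matrices $M_i$ and $M'_j$, of Hilbert--Schmidt norm at most $1$, with $E(C_{ij})=\Tr(M_iM_j')$. Put
\[
U_i=(-1)^iM_i^*\;,\qquad V_j=(-1)^{k+j-1}M'_j\;.
\]
Then $\beta(C_{ij})=\Tr(U_i^*V_j)$. By induction this equals $1$ for $(i,j)\neq(0,0)$. Equality in the Cauchy--Schwarz inequality gives $U_0=V_1=U_1=V_0$, and this matrix has Hilbert--Schmidt norm $1$. Therefore $\beta(C)=\Tr(U_0^*V_0)=1$.
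\end{proof}

\section{Summary}
One round of fermionic communication can require $\Theta(n)$ rounds of qubit communication to simulate, even with constant error. This proves the conjecture of~\cite{MK}. For a single round, the separation is witnessed by a Bell inequality that tolerates noise and is tight whenever a Hadamard matrix exists. Both results follow from one estimate. In a qubit network, the sign of the wiring turns the sum over $m$ possible neighbors into a sum of charged operators, whose norm is at most $\sqrt m$.

The sign problem constrains all outputs of a loop at once, and our proof uses that the wiring is hidden. We make no claim about locally checkable problems such as coloring, which are also raised in~\cite{MK}. Nor do we claim that the constant $1/6$ in Theorem~\ref{thm:main1} is optimal.

\end{document}
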